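# The Stable $CP$ Domain Wall of Softly Broken Supersymmetric QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $SU(N)$ supersymmetric QCD with $2\le N_f<N$ light flavors and small soft masses, several nearly degenerate walls join the vacua of spontaneously broken $CP$. Their tensions have previously been compared numerically for $N=3$, $N_f=2$. We make the comparison analytically for every $N$ and $N_f$, including walls that carry a Chern–Simons core. The leading soft correction to a BPS tension is proportional to a symplectic area. We prove that there is exactly one flavor-symmetric BPS wall, that walls with $\mathbb{CP}^{N_f-1}$ moduli exist, and that each of the latter has strictly smaller area. The wall therefore undergoes a first-order transition at $32\pi^2m_\lambda+(N-N_f)B=0$, and anomaly mediation always lies on the flavor-breaking side. We also prove that there are no other BPS walls between the $CP$ vacua, except possibly in finitely many theories. Outside that finite set, the stable wall on the other side is flavor-symmetric, even when there is a $CP$ anomaly.

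## 1 Introduction

At $\theta=\pi$, QCD with degenerate light quarks breaks $CP$ spontaneously [1,2]. The wall between the two vacua breaks $SU(N_f)_V$ and supports a $\mathbb{CP}^{N_f-1}$ sigma model [3]. In softly broken SQCD the $\eta'$ is also light, and a wall that preserves the flavor symmetry can compete with this pion wall.

Draper [4] studied the competition in the presence of a gaugino mass $m_\lambda$ and a $B$-term. For $N_f=N-1$ he observed that conservation of ${\rm Re}\,W$ keeps the BPS tensions degenerate along $B=-32\pi^2m_\lambda$. He found the lighter wall on each side by numerical integration for $N=3$. Soft breaking of the walls of the $N_f=N$ theory was considered in [5].

The supersymmetric walls have a long history [6–9]. Flavor-breaking solutions were found by Smilga [7]. The most complete description for $N_f<N$ is that of Bashmakov, Benini, Benvenuti and Bertolini [10]. They introduced hybrid walls, in which a meson profile surrounds a thin wall of the unbroken $SU(N-N_f)$ gauge theory. Between adjacent vacua their list has two branches, a flavor-symmetric wall and a $\mathbb{CP}^{N_f-1}$ family. The list rests on numerical flavor-breaking solutions, a Witten index, and agreement with a proposed worldvolume theory. Supersymmetry makes the two branches degenerate. To our knowledge their splitting has not been determined beyond the example in [4].

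We obtain the following results for all $2\le N_f<N$.

- There is exactly one flavor-symmetric BPS wall between the $CP$ vacua, up to translation. It is the only BPS wall that can have a core.
- Pion walls, in which one meson eigenvalue winds and the others coincide, exist.
- Soft breaking shifts each BPS tension by a common coefficient times an area $A$. Every pion wall has strictly smaller $A$ than the symmetric wall. Hence there is a first-order transition at $32\pi^2m_\lambda+(N-N_f)B=0$.
- There are no other BPS walls between these vacua if $N-N_f\ge10$, or if $N$ exceeds an absolute constant $N_0$. No ansatz for the meson matrix is assumed.

We do not compute $N_0$. In the finitely many remaining theories the first three results still hold, but identifying the lightest wall on the symmetric side relies on the completeness of the list in [10]. We also do not prove that the pion profile is unique; our inequality applies to every such profile.

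Sec. 2 sets up the BPS equations and derives three properties of their solutions. Sec. 3 relates the soft correction to the area. Sec. 4 classifies and compares the walls. Two longer arguments are in the appendix.

## 2 Supersymmetric Theory

### 2.1 Moduli Space and Vacua

Let $n=N-N_f$ and $\alpha=\pi/N$. We take a common quark mass $m\ll\Lambda$ and define $v^{2N}=\Lambda^{3N-N_f}m^{-n}$. In terms of $M=Q\bar Q/v^2$ and the dimensionless gaugino condensate $S=W_{ADS}/(nmv^2)$, the superpotential [11] is $W=mv^2w$, where

$$
w={\rm Tr}\,M+nS,\qquad S^n\det M=e^{i\theta}. \tag{1}
$$

Since $v\gg\Lambda$, we use the classical Kähler potential $K=2v^2\,{\rm Tr}\sqrt{M^\dagger M}$, as in [4,10]. The vacua are $M=S\mathbf 1$ with $S^N=e^{i\theta}$. We set $\theta=\pi$ and study walls from $S=e^{-i\alpha}$ to $S=e^{i\alpha}$. Sec. 3 shows that this covers every case of spontaneous $CP$ breaking.

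### 2.2 BPS Walls

A BPS wall has tension $T_{BPS}=2|\Delta W|=4Nmv^2\sin\alpha$. Its profile follows the gradient flow of ${\rm Im}\,w$, which is also the Hamiltonian flow of ${\rm Re}\,w$.

For $n\ge2$ the wall may contain cores [10]. At a core, $M$ is continuous and $S$ jumps between two roots of (1) across a BPS wall of $SU(n)$ super Yang–Mills. Saturation of the bound requires the jump in $w$ to be positive imaginary, so

$$
S:\quad |S|e^{-i\pi j/n}\to|S|e^{i\pi j/n},\qquad 1\le j\le n-1. \tag{2}
$$

The width of a core relative to the meson profile is of order $(m/v)^{2/3}$, which we neglect. The proofs below concern the flow with these jumps allowed.

The moment map of $U(N_f)_V$ is proportional to $\sqrt{MM^\dagger}-\sqrt{M^\dagger M}$. It is conserved, continuous at cores, and zero in the vacua. Thus $M$ is normal and, at any one position, is fixed by a maximal torus. The flow preserves the fixed locus of that torus, so $M$ is diagonal in a constant basis.

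Write the eigenvalues and the condensate as

$$
M_i=\rho_ie^{i\phi_i}=x_i+iy_i,\qquad S=re^{i\psi}=\sigma+i\tau .
$$

With $t=2mz$, the BPS equations are $\dot M_i=i(M_i-S)^*M_i/\rho_i$, or

$$
\dot\rho_i=y_i-\tau,\qquad \rho_i\dot\phi_i=x_i-\sigma . \tag{3}
$$

They imply

$$
\sum_i x_i+n\sigma=N\cos\alpha>0,\qquad {\rm Im}\,\dot w=\sum_i\frac{|M_i-S|^2}{\rho_i}. \tag{4}
$$

The constraint in (1) gives $r^n\prod_i\rho_i=1$. Up to the first core, the phases followed continuously from the initial vacuum obey

$$
\sum_i\phi_i+n\psi=-\pi . \tag{5}
$$

$CP$ acts on solutions by complex conjugation combined with $t\to-t$.

### 2.3 Monotonicity and Bounds

**Folded phases.** Let $\tilde\phi_i=\arcsin(\sin\phi_i)$ and $\tilde\psi=\arcsin(\sin\psi)$. These are the phases after reflecting the left half-plane onto the right. Their sum

$$
\Theta=\sum_i\tilde\phi_i+n\tilde\psi
$$

runs from $-\pi$ to $\pi$ across the wall. Between cores $n\dot\psi=-\sum_i\dot\phi_i$, so almost everywhere

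$$
\dot\Theta=\sum_i({\rm sgn}\,x_i-{\rm sgn}\,\sigma)\,\frac{x_i-\sigma}{\rho_i}\ \ge 0 . \tag{6}
$$

A core (2) raises $\Theta$ by $2\pi\min(j,n-j)$. All these contributions are nonnegative, and they must add up to $2\pi$.

**Pairs of eigenvalues.** For two eigenvalues set $\vartheta=(\phi_i+\phi_j)/2$, $\chi=(\phi_i-\phi_j)/2$ and $P=(\rho_i-\rho_j)\sin\chi$. Differentiating with (3), the mixed terms cancel:

$$
\dot P=(\rho_i+\rho_j)\cos\vartheta\,\sin^2\chi+\frac{\sigma\cos\chi}{2\rho_i\rho_j}(\rho_i-\rho_j)^2 . \tag{7}
$$

Suppose $\sigma\ge0$ and both eigenvalues stay in the closed right half-plane. Then $\dot P\ge0$. Since $P$ is continuous and vanishes at both ends, $\dot P\equiv0$. Near the initial vacuum this forces $M_i=M_j$. The two eigenvalues obey the same equation, so they coincide everywhere.

**Moduli.** The sum $R=\sum_i\rho_i+nr$ is continuous at cores, and elsewhere

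$$
|\dot R|=\Big|\sum_i\frac{(\rho_i-r)(y_i-\tau)}{\rho_i}\Big|\le{\rm Im}\,\dot w .
$$

Integrating from the initial vacuum when ${\rm Im}\,w\le0$, and from the final vacuum otherwise, gives

$$
R\le N+N\sin\alpha . \tag{8}
$$

Define

$$
G(u)=(1-e^{-1})(|u|-{\rm Re}\,u)+e^{-1}(|u|-1-\ln|u|).
$$

This function is nonnegative, vanishes only at $u=1$, and diverges at $0$ and $\infty$. For ${\rm Re}\,u\le0$ it satisfies $G(u)\ge|u|-e^{-1}(1+\ln|u|)\ge e^{-1}$. Eqs. (4) and (8), with $r^n\prod_i\rho_i=1$, give

$$
\sum_iG(M_i)+nG(S)\le N\sin\alpha+(1-e^{-1})N(1-\cos\alpha)<\pi+\frac{3.2}{N}. \tag{9}
$$

In particular, all moduli lie between positive constants independent of $N$ and $N_f$.

## 3 $CP$ and Soft Breaking

We adopt the soft terms of [4]. With $\mu=32\pi^2m_\lambda$, they read

$$
V_{soft}=2mv^2\,{\rm Re}\,(-\mu S+B\,{\rm Tr}\,M),\qquad |\mu|,|B|\ll m . \tag{10}
$$

$CP$ invariance allows us to take $\mu$ and $B$ real and $\theta=0$ or $\pi$. The vacuum energies are then $-2mv^2(\mu-N_fB)\,{\rm Re}\,S$.

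Reversing the signs of $M,S,\mu,B$ and shifting $\theta$ by $N\pi$ gives an equivalent theory. Away from the line $\mu=N_fB$, where the vacua are not split at this order, we may therefore assume

$$
\mu>N_fB. \tag{11}
$$

Then $CP$ is spontaneously broken precisely for $\theta=\pi$, and the ground states are $S=e^{\pm i\alpha}$.

Walls that remain above the BPS bound as the soft terms are removed cannot be the lightest for sufficiently small soft terms. For a BPS wall, the first-order correction is the integral of $V_{soft}$, minus its vacuum value, over the unperturbed profile. By (4), ${\rm Re\,Tr}\,M-N_f\cos\alpha=n(\cos\alpha-\sigma)$. Hence

$$
T=T_{BPS}+\frac{v^2}{N}(\mu+nB)\,A, \tag{12}
$$

where

$$
A=N\int dt\,(\cos\alpha-\sigma)=\sum_i\int\rho_i\,d\phi_i . \tag{13}
$$

The second form follows from (3) and (4). It is a signed symplectic area, since $\rho_i$ and $\phi_i$ are conjugate variables.

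Eq. (12) extends the degeneracy line of [4] to all $n$. To show that there is a transition on this line, and to identify its two sides, we must compare the areas.

## 4 $CP$ Domain Walls

### 4.1 Possible Trajectories

Suppose first that a wall has a core. The core uses up the whole increase of $\Theta$, so it is the only core and $\dot\Theta=0$ elsewhere. By (6), all $x_i$ have the sign of $\sigma$ almost everywhere, and by (4) that sign is positive. Eq. (7) then makes all eigenvalues equal. Also $\sigma\ge0$ and $\min(j,n-j)=1$ force $j=1$. Thus *a wall with a core is flavor-symmetric.*

Next consider a coreless wall with $\sigma\ge0$ everywhere. By analyticity, the zeros of $\sigma$ are isolated. An eigenvalue with $x_i<0$ has $\dot\phi_i<0$, so once it enters the left half-plane it crosses it completely, clockwise. By (6), each crossing adds $2\pi$ to $\Theta$, and nothing else contributes.

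Exactly one eigenvalue, say $M_1$, therefore crosses, and it does so once. The other $p=N_f-1$ eigenvalues stay in the closed right half-plane and coincide by (7). We denote them by $M_2$.

We call these solutions *pion walls*. Each breaks $U(N_f)_V$ to $U(1)\times U(N_f-1)$ and so belongs to a $\mathbb{CP}^{N_f-1}$ family. Appendix A proves that a pion wall exists for every $2\le N_f<N$.

### 4.2 The Symmetric Wall

Let $M=\rho e^{i\phi}\mathbf 1$. Before any core, $\psi=-(\pi+N_f\phi)/n$ and

$$
h(\rho,\phi)\equiv N_f\rho\cos\phi+n\rho^{-N_f/n}\cos\psi=N\cos\alpha,\qquad N_f\dot\phi=\partial_\rho h . \tag{14}
$$

For $-\alpha<\phi\le0$ there is exactly one root $\rho_+(\phi)$ with $\partial_\rho h>0$. If $\cos\psi\le0$, this holds because $h$ is increasing in $\rho$. If $\cos\psi>0$, then $h$ is strictly convex in $\rho$, with minimum

$$
N(\cos^{N_f}\!\phi\,\cos^n\!\psi)^{1/N}<N\cos\alpha ,
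$$

by strict concavity of $\ln\cos$ and (5).

The curve $\rho_+$ is an orbit that leaves the initial vacuum and reaches $\phi=0$, $\psi=-\pi/n$ at finite $t$. We join it there to its $CP$ image. For $n\ge2$ the junction is a $j=1$ core, as in [10]. For $n=1$, $S$ is real at the junction and the result is the smooth $\eta'$ wall of [4]. We denote the area of this wall by $A_0$.

To prove uniqueness, first consider a coreless symmetric wall. By (6), either $M$ or $S$ must enter the left half-plane. By (4) they cannot be there together, and by (3) either one must cross it completely, clockwise. A crossing by $M$ would add $2\pi N_f>2\pi$ to $\Theta$. A crossing by $S$ adds $2\pi n$. So a coreless symmetric wall requires $n=1$, and $S$ crosses once.

With or without a core, the first half of the wall therefore runs from $\phi=-\alpha$ to $\phi=0$ with $|\phi|\le\pi/2$. Along it $\dot\phi$ cannot vanish. Indeed, $\dot\phi=0$ would give $x=\sigma=\cos\alpha$, hence $\cos^{N_f}\!\phi\,\cos^n\!\psi=\cos^N\!\alpha$, and strict concavity would put the fields in the vacuum. So the first half follows $\rho_+$. The same argument applied to the $CP$ image fixes the second half.

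### 4.3 Comparison of the Areas

Fix any pion wall, with area $A_\pi$. Let $I=[t_1,t_2]$ be the interval during which $M_1$ crosses the left half-plane. We will prove

$$
\boxed{\,A_0-A_\pi\ \ge\ \int_I|x_1|\,dt\ >0\,.} \tag{15}
$$

The idea is to hold the moduli $\rho_i(t),r(t)$ of the pion wall fixed and vary only the phases.

Call continuous, piecewise smooth functions $f_i(t),g(t)$ *admissible* if they take values in $[-\pi/2,\pi/2]$, approach $\pm\alpha$ exponentially as $t\to\pm\infty$, and satisfy

$$
\sum_if_i+ng=\Theta(t).
$$

Here $\Theta$ is that of the pion wall, so it equals $-\pi$ before $I$ and $\pi$ after $I$. Define

$$
L[f,g]=\int dt\,\Big[N\cos\alpha-\sum_i\rho_i(\cos f_i-\dot f_i)-nr\cos g\Big]. \tag{16}
$$

**Lower bound.** The folded phases of the pion wall are admissible. By (3),

$$
\rho_i(\cos\tilde\phi_i-\dot{\tilde\phi}_i)=\sigma\,{\rm sgn}\,x_i , \tag{17}
$$

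and so $L[\tilde\phi,\tilde\psi]=A_\pi+2\int_I\sigma\,dt$.

These phases minimize $L$. Concavity of the cosine on $[-\pi/2,\pi/2]$ gives

$$
-\rho_i(\cos f_i-\cos\tilde\phi_i)\ge y_i(f_i-\tilde\phi_i),\qquad
-r(\cos g-\cos\tilde\psi)\ge\tau(g-\tilde\psi).
$$

Integrating the $\dot f_i$ terms by parts and using $\dot\rho_i=y_i-\tau$, we find

$$
L[f,g]-L[\tilde\phi,\tilde\psi]\ge\int dt\;\tau\Big[\sum_i(f_i-\tilde\phi_i)+n(g-\tilde\psi)\Big]=0 .
$$

Every admissible choice therefore obeys

$$
L[f,g]\ge A_\pi+2\int_I\sigma\,dt . \tag{18}
$$

**Upper bound for $n\ge2$.** Mark quantities on the symmetric wall with a superscript $0$. Cut that wall at its core, and translate the two halves to $t\le t_1$ and $t\ge t_2$. On these half-lines take $f_i=\phi^0$ and $g=\psi^0$. On $I$ take $f_i=0$ and $g=\Theta/n$. This choice is admissible.

Outside $I$ we have $\cos f_i-\dot f_i=\sigma^0/\rho^0\ge0$ and $\cos g=\sigma^0/r^0\ge0$. Both walls obey $r^n\prod_i\rho_i=1$, so the arithmetic–geometric mean inequality gives

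$$
\sum_i\rho_i\frac{\sigma^0}{\rho^0}+nr\frac{\sigma^0}{r^0}\ge N\sigma^0 . \tag{19}
$$

By (13), the two half-lines contribute at most $A_0$ to $L$.

On $I$ we use $N\cos\alpha=x_1+px_2+n\sigma$, together with $\rho_2\ge x_2$, $r\ge\sigma$ and $n\cos g\ge n\cos(\pi/n)\ge n-2$. The integrand of (16) is then at most $2\sigma-|x_1|$. Thus

$$
L[f,g]\le A_0+\int_I(2\sigma-|x_1|)\,dt . \tag{20}
$$

**Upper bound for $n=1$.** Now $\sigma^0$ becomes negative, and the construction needs a modification. Follow the symmetric wall only until $\psi^0=-\pi/2$, where $\phi^0=-\pi/(2N_f)$. Eq. (19) applies to this portion.

Then hold $g=-\pi/2$. Let the $p$ angles other than $f_1$ share a value $f_2$ that solves $\dot f_2=\cos f_2$, until $f_2=0$. During this segment set $f_1=-\pi/2-pf_2$.

All the subtracted terms in (16) are nonnegative on the segment, so it contributes at most

$$
N\cos\alpha\int_{-\pi/(2N_f)}^0\frac{d\phi}{\cos\phi}\ \le\ N_f\int_{-\pi/(2N_f)}^0\rho^0\,d\phi .
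$$

The inequality holds because $N_f\rho^0\cos\phi=N\cos\alpha-\sigma^0\ge N\cos\alpha$ in this range. The right side is the area of the omitted part of the symmetric half-wall.

Translate this path so that it ends at $t_1$, and use its $CP$ image after $t_2$. The two half-lines again contribute at most $A_0$.

On $I$, Eq. (5) gives $\Theta=2\tilde\phi_1$. We can therefore take $f_1=g=\tilde\phi_1$ and $f_2=0$, which joins continuously to the outer pieces. By (17) and (4), the integrand is

$$
N\cos\alpha+\sigma-p\rho_2-r\cos g\le2\sigma-|x_1| .
$$

So (20) holds for $n=1$ as well.

Combining (18) and (20) proves (15). By (9), $\rho_1$ is bounded below and $|\dot\phi_1|$ is bounded above, uniformly in $N$ and $N_f$. The gap $A_0-A_\pi$ therefore exceeds a positive constant independent of both.

### 4.4 Absence of Other Walls

By Secs. 4.1 and 4.2, any further BPS wall would have to be coreless, break the flavor symmetry, and have $\sigma<0$ somewhere.

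At a point with $\sigma\le0$, Eq. (9) requires

$$
n/e<\pi+3.2/N .
$$

For $n\ge10$ we have $N\ge12$. The left side then exceeds $3.67$ and the right side is below $3.41$, so no such wall exists.

For $n\le9$, Appendix B excludes such walls once $N$ exceeds an absolute constant $N_0$. The list of symmetric and pion walls is thus complete in all but finitely many theories.

### 4.5 Phase Diagram and 't Hooft Anomaly

Eqs. (12) and (15) give

$$
T_{sym}-T_\pi=\frac{v^2}{N}\big[32\pi^2m_\lambda+(N-N_f)B\big](A_0-A_\pi),\qquad A_0-A_\pi>0 . \tag{21}
$$

Since $A$ takes at least two values, the minimum tension has a kink at $\mu+nB=0$. In every theory with $2\le N_f<N$, the wall has a first-order transition on this line, at leading order in the soft terms. The line divides the region (11) into two nonempty parts:

| Soft masses | In every theory | If $n\ge10$ or $N>N_0$ |
|---|---|---|
| $\mu+nB>0$ | The lightest wall breaks $SU(N_f)_V$ | It is a pion wall |
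| $\mu+nB<0$ | The symmetric wall is lighter than every pion wall | It is the lightest wall |

Without the convention (11), the flavor-breaking side is $(\mu-N_fB)(\mu+nB)>0$. A gaugino mass alone lies on that side, and a $B$-term alone lies on the other.

Anomaly mediation gives $V_{soft}=m_{3/2}(\sum\varphi\,\partial_\varphi W-3W)+{\rm c.c.}$, with the sum over the canonical low-energy fields [12]. This has the form (10), with $\mu=(3N-N_f)m_{3/2}$ and $B=-m_{3/2}$. Hence

$$
(\mu-N_fB)(\mu+nB)=6N^2m_{3/2}^2>0 .
$$

For $|m_{3/2}|\ll m$, the stable wall of anomaly-mediated SQCD therefore breaks the flavor symmetry, as the wall of ordinary QCD does.

When $\gcd(N,N_f)>1$, the $CP$ anomaly forbids a trivial wall [3,4]. In those theories $n\ge2$, and the core of the symmetric wall supports a $U(1)_n$ Chern–Simons theory [10,13]. The exclusion of flavor-symmetric walls in [4] concerns smooth meson trajectories and does not apply to this wall. The second row of the table shows that a wall with no flavor Goldstone bosons can be the stable one in an anomalous theory, with the inflow left to its topological sector.

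The smooth $\eta'$ walls found in [4] for $\gcd(N,N_f)=1$ and $n\ge2$ pass near intermediate vacua. They stay above the BPS bound as the soft terms vanish, so they do not enter this phase diagram.

## Appendix

### A. Existence of Pion Walls

We use a topological shooting argument in the invariant subspace with one eigenvalue $M_1$ and $p=N_f-1$ equal eigenvalues $M_2$. It is enough to find a trajectory that leaves the initial vacuum, keeps $\sigma>0$, and reaches $\phi_1=-\pi$, $\phi_2=\psi=0$. All fields are real at that point, so $CP$ reflection completes the trajectory to a pion wall.

Near the initial vacuum, $u_i=\delta\ln M_i$ obeys

$$
\dot u_i=ie^{i\alpha}\Big(u_i+\frac{u_1+pu_2}{n}\Big)^* .
$$

The unstable subspace is $e^{i(\pi/4+\alpha/2)}\mathbb R^2$, so the local unstable manifold is a graph over $(\phi_1,\phi_2)$. Its trajectories are labeled by a circle. We use the closed arc on which initially $\phi_1\le\phi_2$. Its endpoints are the two trajectories with $M_1=M_2$.

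Stop each trajectory the first time that one of the following holds:

$$
\phi_1=-\pi,\qquad\phi_2=-\pi/2,\qquad\sigma=0,\qquad\tau=1,\qquad{\rm Im}\,w=0 . \tag{22}
$$

**Bounds before stopping.** While $\sigma>0$, an eigenvalue can cross the imaginary axis only clockwise. Hence $\phi_i<\pi/2$, and $\phi_1$ stays below $-\pi/2$ once it gets there.

Until then, (7) shows that $P>0$ on each nonsymmetric trajectory, so $\phi_1$ and $\phi_2$ cannot meet. Thus $\phi_1\le\phi_2$ throughout.

With sums over all $N_f$ eigenvalues, we also have

$$
n\dot\tau=r\sum_i\Big[\frac r{\rho_i}-\cos(\phi_i-\psi)\Big]\ge N_f\,r\,(r^{N/N_f}-1). \tag{23}
$$

At $|\tau|=1$ this gives $\dot\tau>0$. Equality would require $M_i=S=\pm i$, which contradicts (4). In particular, $\tau>-1$ throughout.

Eq. (8) applies while ${\rm Im}\,w\le0$ and confines the trajectory to a compact set. There is no vacuum with ${\rm Re}\,w=N\cos\alpha$ and $-N\sin\alpha<{\rm Im}\,w\le0$. The gradient flow must therefore stop at finite $t$.

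**Transversality.** Each boundary in (22) is crossed transversally.

- At $\phi_1=-\pi$, $\dot\phi_1\le-1$.
- At $\phi_2=-\pi/2$, both $x_1$ and $x_2$ are nonpositive. Then $\sigma>0$ by (4), and $\dot\phi_2<0$.
- At $\tau=1$ and at ${\rm Im}\,w=0$, we use (23) and (4) respectively.

At $\sigma=0$ we have $r\le1$ and $n\dot\psi=-(\cos\phi_1+p\cos\phi_2)$. We must show that $\cos\phi_1+p\cos\phi_2>0$.

Suppose not. Then (4) forces $x_2>0>x_1$. Write $\phi_1=-\pi/2-a$ with $0<a\le\pi/2$. Our supposition, Eq. (4), and $|{\rm Im}\,w|\le N\sin\alpha$ give

$$
p\cos\phi_2\le\sin a,\qquad px_2=N\cos\alpha+\rho_1\sin a,\qquad p|y_2|\le N\sin\alpha+n+\rho_1\cos a .
$$

If $p\ge2$, then $N\ge4$ and $n\le N-3$, so

$$
N\sin\alpha+n<N+\pi-3<\sqrt3\,\Big(N-\frac{\pi^2}{2N}\Big)\le\sqrt3\,N\cos\alpha .
$$

It follows that $|\tan\phi_2|<\max(\sqrt3,\cot a)$. Then $\cos\phi_2>\min(\tfrac12,\sin a)\ge\tfrac12\sin a$, a contradiction.

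If $p=1$, Eq. (5) gives $\phi_2=a-\pi/2-n\psi$ with $\psi=\pm\pi/2$. Since $|\phi_2|<\pi/2$, the only possibility is $\psi=-\pi/2$, $n=1$, $N=3$ and $\phi_2=a$. Our supposition becomes $\cos a\le\sin a$, whence

$$
y_2\ge x_2=\tfrac32+\rho_1\sin a>r+\rho_1\cos a=-\tau-y_1 .
$$

This contradicts ${\rm Im}\,w\le0$, and transversality is proved.

**Intermediate value.** The stopping point now depends continuously on the trajectory. On the two symmetric trajectories, $\phi_2-\psi=(N/n)(\phi_2+\alpha)$. It has opposite signs on them, because $\phi_2$ is strictly monotonic by the argument of Sec. 4.2. Some trajectory in the arc therefore stops with

$$
\phi_2=\psi=-\frac{\pi+\phi_1}{N-1} .
$$

From $-\pi\le\phi_1\le\phi_2$ we get $-\alpha\le\psi\le0$. This excludes the second, third and fourth conditions in (22).

If $\phi_1>-\pi$, then $y_1$, $y_2$ and $\tau$ are all negative, which excludes the fifth as well. So $\phi_1=-\pi$ and $\phi_2=\psi=0$, as required.

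### B. Completeness at Large $N$

Let $n\le9$, and consider a coreless wall with $\sigma<0$ somewhere. We show that it is flavor-symmetric if $N$ is large enough. The positive constants $c,C$ and all $O(\cdot)$ estimates below are independent of $N$ and of the wall.

By (9), all moduli lie in $[c,C]$, so $\dot\phi_i=O(1)$. Also, at each $t$, all but $O(1)$ eigenvalues lie within $1/20$ of $1$.

**No eigenvalue winds.** Whenever $\sigma\le0$,

$$
n\dot\psi\le-\sum_i\cos\phi_i\le-N_f/2 .
$$

Thus $S$ crosses the left half-plane completely, in an interval of length $O(1/N)$. During this interval, (6) gives

$$
\dot\Theta=-2n\dot\psi-2\sum_{x_i\le0}\dot\phi_i=-2n\dot\psi+O(1).
$$

The crossing therefore adds $2\pi n-O(1/N)$ to $\Theta$. It follows that $n=1$, that there is only one crossing, and that the remaining increase of $\Theta$ is $O(1/N)$.

Outside the crossing, an eigenvalue in the left half-plane contributes $2|\dot\phi_i|$ to $\dot\Theta$. During the crossing, each $\phi_i$ changes by $O(1/N)$. Hence

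$$
|\phi_i|\le\pi/2+O(1/N)\qquad\text{for all }i\text{ and }t . \tag{24}
$$

**One eigenvalue stays near the real axis.** Let $\mathcal B$ be the set of $t$ where $|S-1|>1/10$. On this set ${\rm Im}\,\dot w\ge cN$ by (4). The total increase of ${\rm Im}\,w$ is below $2\pi$, so $\mathcal B$ has measure $O(1/N)$.

The contribution of $M_j$ to that increase is $\int|M_j-S|\,|d\ln M_j|$. If $|\phi_j|$ passes from $\pi/12$ to $\pi/6$, all but $O(1/N)$ of the passage occurs outside $\mathcal B$. There $|M_j-S|\ge\sin(\pi/12)-1/10>0$, so the contribution is at least a positive constant.

Only $O(1)$ eigenvalues can do this. We may therefore choose $j$ with $|\phi_j|\le\pi/6$ for all $t$.

**All eigenvalues coincide.** Pair any $M_i$ with this $M_j$, and set $Y=(\rho_i-\rho_j)^2+\chi^2$. By (24), both $|\vartheta|$ and $|\chi|$ are at most $\pi/3+O(1/N)$.

Eq. (7) gives $\dot P\ge cY$ outside $\mathcal B$, and $|\dot P|\le CY$ everywhere. Eq. (3) gives $|\dot Y|\le CY$, so $\int Y\,dt\ge C^{-1}\sup Y$. Since $P$ vanishes at both ends,

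$$
0=\int\dot P\,dt\ \ge\ c\int Y\,dt-(c+C)\,|\mathcal B|\sup Y\ \ge\ \Big(\frac cC-O(1/N)\Big)\sup Y .
$$

For $N$ above an absolute constant $N_0$, this forces $Y\equiv0$. The wall is then the symmetric wall of Sec. 4.2.
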